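\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotics for the interval chromatic number of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider colourings of hyperbolic $n$-space in which two points receive different colours whenever their distance lies in $[d,d+w]$. We show that for every fixed $w>0$, however small, the number of colours needed is $(1+o(1))(n-1)d/\log d$ as $d\to\infty$. When $w$ tends to infinity slowly, the same law holds in every non-elementary cocompact Gromov hyperbolic space, with $n-1$ replaced by the growth rate. We also describe how the law changes for longer intervals. Finally, we determine the leading constant for exact distance colourings of regular trees, where the published bounds differ by a factor of eight. The proof of the main result replaces the hyperbolic metric by a translation invariant rule on the upper half-space, an idea from the study of hyperbolic random graphs.

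\medskip\noindent
\texttt{keywords}: Hadwiger--Nelson problem, hyperbolic space, exact distance colouring, growth rate

\noindent
\emph{2020 AMS Subj. Class.}: 05C15, 52C10; 05D40, 20F67, 51M10
\end{abstract}

\section{Introduction}

How many colours are needed to paint a metric space so that certain distances never occur within a colour class? The best known instance of this question is the Hadwiger--Nelson problem, where the space is the Euclidean plane and a single distance is forbidden. The answer is at most seven. De Grey~\cite{deGrey} showed that it is at least five, and a recent preprint~\cite{OpenAI} raises this to six. Exoo~\cite{Exoo} studied the version in which a short interval of distances is forbidden. For all sufficiently short intervals the answer is then seven, by a theorem of Voronov~\cite{Voronov}.

In 2012 Kahle~\cite{Kahle} asked what happens in the hyperbolic plane. Here there are no similarities, so the answer may depend on the forbidden distance, and the main interest lies in its behaviour when that distance is large. Kloeckner~\cite{Kloeckner} took up this question and also posed the version with an interval of distances (his Problem Z). Parlier and Petit~\cite{PP} studied both versions and proposed regular trees as a discrete analogue.

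In the present paper we give an asymptotic formula for the interval problem, in every dimension and for arbitrarily short fixed intervals. We do the same for the exact distance problem on trees. Our starting point is the approach of Fountoulakis and M\"uller~\cite{FM} to the largest component of a hyperbolic random graph. They observed that a comparison of the hyperbolic distance with a large threshold becomes, in suitable coordinates, a comparison of $|x-x'|$ with $e^{(y+y')/2}$. The resulting model is invariant under horizontal translations and can be analysed through a dyadic dissection. Both features turn out to be what the colouring problem requires.

\subsection{Distance colourings of hyperbolic spaces}

For a metric space $\X$ and a set $I\subseteq(0,\infty)$, let $\chi(\X,I)$ be the least number of colours in a colouring of $\X$ in which points whose distance belongs to $I$ have different colours. No regularity is assumed of the colour classes. We write $\chi(\X,d)$ when $I=\{d\}$. Let $\Hy^n$ be hyperbolic $n$-space of curvature $-1$, and let $T_q$ be the $q$-regular tree.

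Kloeckner~\cite{Kloeckner} and Parlier and Petit~\cite{PP} used a checkerboard due to Sz\'ekely to show that $\chi(\Hy^2,d)=O(d)$. In the other direction, $\chi(\Hy^2,d)\geq4$ for all $d$, and Exoo and Ismailescu~\cite{EI} found a distance that requires five colours. DeCorte and Golubev~\cite{DG} proved that measurable colourings need six colours when $d$ is large. For short intervals $[d,d+w]$ we know of no published lower bound that grows with $d$. For long intervals $[d,cd]$, the bounds in~\cite{PP} are exponential in $d$ and differ by a factor of order $d$.\footnote{The exponent in these bounds is printed as $(cd-1)/2$ in the arXiv version of~\cite{PP}. We read this as a misprint for $(c-1)d/2$, which agrees with their lower bound for trees and with Theorem~\ref{thm:general} below.}

More is known for trees. Bousquet, Esperet, Harutyunyan and de Joannis de Verclos~\cite{BEHJ} showed that, for fixed $q\geq3$ and even $d\to\infty$,
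\begin{equation}\label{eq:BEHJ}
\left(\tfrac14-o(1)\right)\frac{d\log(q-1)}{\log d}\leq\chi(T_q,d)\leq(2+o(1))\frac{d\log(q-1)}{\log d}.
\end{equation}
They also found the order of $\chi(T_q,[d,cd])$. This is the closest earlier work to ours.

We shall call $\X$ a \emph{cocompact hyperbolic space} if it is a proper geodesic Gromov hyperbolic space with more than two boundary points, on which some group $G$ acts properly discontinuously and cocompactly by isometries. Its \emph{growth rate} is
\[
h:=\lim_{r\to\infty}\frac1r\log|\{g\in G:\dist(o,go)\leq r\}|\in(0,\infty),
\]
where $o$ is any base point. Examples are $\Hy^n$, with $h=n-1$, and the metric tree $T_q$, with $h=\log(q-1)$. Further examples are the universal covers of closed negatively curved manifolds and the Cayley graphs of non-elementary hyperbolic groups.

\subsection{Results}

Our main result shows that the length of the forbidden interval has no effect on the leading term, as long as it is fixed.

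\begin{theorem}\label{thm:main}
For every $n\geq2$ and every $w>0$ we have, as $d\to\infty$,
\[
\chi(\Hy^n,[d,d+w])=(1+o(1))\,\frac{(n-1)\,d}{\log d}.
\]
\end{theorem}

If the interval is allowed to grow, then only the growth rate of the space matters, and the behaviour changes when $w$ reaches $(2/h)\log d$.

\begin{theorem}\label{thm:general}
Let $\X$ be a cocompact hyperbolic space with growth rate $h$. Let $d\to\infty$ and suppose that $w=w(d)\to\infty$.
\begin{enumerate}
\item[(i)] If $hw/(2\log d)\to\gamma\in[0,1)$, then
\[
\chi(\X,[d,d+w])=(1+o(1))\,\frac{h}{1-\gamma}\cdot\frac{d}{\log d}.
\]
\item[(ii)] If $hw\geq2\log d$, then $\chi(\X,[d,d+w])=\Theta(e^{hw/2})$.
\end{enumerate}
\end{theorem}

In particular, $\chi(\Hy^2,[d,cd])=\Theta(e^{(c-1)d/2})$ for every $c>1$. Our last result closes the gap in~\eqref{eq:BEHJ}.

\begin{theorem}\label{thm:tree}
For every $q\geq3$ we have, as $d\to\infty$ through the even integers,
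\[
\chi(T_q,d)=(1+o(1))\,\frac{d\log(q-1)}{\log d}.
\]
\end{theorem}

The new part of Theorem~\ref{thm:tree} is the lower bound. The upper bound also follows from the construction in~\cite{BEHJ}, with a different choice of its parameter.

The upper bound in Theorem~\ref{thm:main} applies to $\chi(\Hy^n,d)$ as well. Our lower bound does need $w>0$, and we do not determine the asymptotics for a single forbidden distance in $\Hy^n$.

\subsubsection*{Notation}
Logarithms without a subscript are natural, and $u_+:=\max\{u,0\}$. A \emph{dyadic cube of scale $s\in\Z$} is a set $2^s(z+[0,1)^m)$ with $z\in\Z^m$. A subset of a metric space is \emph{$r$-separated} if any two of its points are at distance at least $r$.

\subsubsection{Tools and outline}

Following~\cite{FM}, we describe a point of $\Hy^n$ by a position $x\in\R^{n-1}$ and a height $a$. After rescaling, two points are at distance about $d$ when $|x-x'|$ is about $2^{a+a'}$. We look at the colours along a random vertical line, as~\cite{BEHJ} do along a random ray of the tree. If a colour appears on the line at heights $a$ and $a'$, then it must be absent from certain places at horizontal distance $2^{a+a'}$. So it is costly for a colour to occupy many heights of one line.

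Two further ideas are needed to obtain the exact cost. The first is that every height can be charged twice: once together with the highest point of its colour and once together with the lowest. The point is that the lowest point can be specified at almost no expense. We explain this for trees in Section~\ref{sec:tree}.

The second idea deals with short intervals. A set of heights then forbids a family of thin shells, and we cannot compute the cost of avoiding these. We bound instead the sum of the costs of all colours, using translation invariance and the fact that the colours together fill the line. This is done in Section~\ref{sec:model}. In Section~\ref{sec:transfer} we return to hyperbolic spaces and construct the matching colourings.

\section{A tree model}\label{sec:tree}

The \emph{$b$-ary tree} is the infinite rooted tree in which every vertex has $b$ children.

\begin{lemma}\label{lem:tree}
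Let $b\geq2$, $D\geq1$ and $\omega\geq0$ be integers. Suppose that the $b$-ary tree is coloured with $k$ colours so that vertices at distance $2D,2D+2,\dots,2D+2\omega$ have different colours. Then
\[
k\geq\frac{2D}{(\log_bD-\omega)_++5}.
\]
\end{lemma}

\begin{proof}
For $0\leq a<D$, let \emph{layer $a$} be the set of vertices of depth $\omega+D+2a$. Fix a colour. Let $S(v)$ be the set of those $a$ for which this colour appears in layer $a$ within the subtree rooted at $v$. We observe that at most one child $v'$ of $v$ has $a\in S(v')$ in each of the following cases:
\begin{itemize}
\item the depth of $v$ lies in $[2a,2a+\omega)$;
\item the depth of $v$ is $\omega+a+a'$ for some $a'\in S(v)$.
\end{itemize}
In the first case, two vertices of layer $a$ below different children are at a forbidden distance. In the second, vertices of layers $a$ and $a'$ below different children are at distance $2D$.

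Let $v_0,v_1,\dots$ be a uniformly random ray from the root, and let $W$ be the set of layers in which it has our colour. To \emph{test $a$ at depth $s$} means to check that $a\in S(v_{s+1})$. Given $a$ and $r\geq1$, we walk down the ray and carry out the following tests.
\begin{enumerate}
\item Test $a$ at each of the depths $2a,\dots,2a+\omega-1$.
\item For $a'=a,\dots,D-1$ in turn, test $a$ at depth $\omega+a+a'$ if $a'\in S(v_{\omega+a+a'})$. Stop after the $r$-th such test, and let $\bar a$ be the value of $a'$ that caused it.
\item For $a'=a+1,\dots,D-1$ in turn, test $\bar a$ at depth $\omega+\bar a+a'$ if $a'\in S(v_{\omega+\bar a+a'})$.
\end{enumerate}
The tests take place at strictly increasing depths. By the observation, each is passed with conditional probability at most $1/b$.

Suppose that $|W|\geq M\geq1$, and take $a=\min W$. Every element of $W$ causes a test in step 2, so there is an $r\geq M$ for which $\bar a=\max W$. For this pair $(a,r)$ all tests are passed, and there are at least $M-1$ of them in step 3. Hence
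\[
\Pee(|W|\geq M)\leq D\sum_{r\geq M}b^{-(\omega+r+M-1)}\leq2Db^{1-\omega-2M}\leq b^{2(M_0-M)},
\]
where $M_0:=\frac12(\log_bD-\omega)_++1$. Summing over $M$ gives $\Ee|W|\leq M_0+\frac43$. The sets $W$ of the $k$ colours partition the $D$ layers, so $D\leq k(M_0+\frac43)$.
\end{proof}

\section{A model on the upper half-space}\label{sec:model}

Throughout this section we fix integers $m\geq1$ and $p\geq4$, and we put $\eta:=1/p$. For a positive integer $D$, the set of \emph{heights} is $\A:=\eta\Z\cap[0,D)$. Let $\Gamma_D$ be the graph on $\R^m\times\A$ in which
\begin{equation}\label{eq:rule}
(x,a)\sim(x',a')\quad\text{if and only if}\quad2^{a+a'}\leq|x-x'|\leq2^{a+a'+3\eta}.
\end{equation}
This is a thin shell along the boundary of the connection rule of~\cite{FM}. Our aim is to prove the following.

\begin{theorem}\label{thm:model}
We have $\chi(\Gamma_D)\geq(2m-o(1))D/\log_2D$ as $D\to\infty$.
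\end{theorem}

\subsection{The function $\kappa(A)$}

Let $A\subseteq\eta\Z$ be finite. We call $Y\subseteq\R^m$ \emph{$A$-free} if there are no $y,y'\in Y$ with $\log_2|y-y'|\in A+[\eta,2\eta]$. Let $2^{-\kappa(A)}$ be the supremum of the densities of the measurable $A$-free sets that are invariant under $\tau\Z^m$ for some $\tau>0$.

Small cubes placed far apart form an $A$-free set, so $\kappa(A)$ is finite. Clearly $\kappa(\emptyset)=0$, and $\kappa$ is non-decreasing under inclusion. Dilating by $2^a$ shows that $\kappa(A+a)=\kappa(A)$ for $a\in\eta\Z$.

The next lemma is the only other thing that we need to know about $\kappa$. The intersection of random translates is a standard device for sets with excluded distances; see for instance~\cite{Bukh}.

\begin{lemma}\label{lem:share}
Let $u<v$ be integers, and suppose that the finite sets $A_1,\dots,A_k\subseteq\eta\Z$ cover $\eta\Z\cap[u,v)$. Then
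\[
\sum_{i=1}^k\kappa(A_i)\geq m\left(v-u-1-\log_2\sqrt m\right).
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be a periodic $A_i$-free set of density $\beta_i$. Translate each $Y_i$ by an independent vector, uniform on its fundamental cube, and let $Y$ be the intersection of the translates. Every point belongs to $Y$ with probability $\prod_i\beta_i$.

No two points of $Y$ have their distance in $[2^{u+\eta},2^{v+\eta}]$. So the part of $Y$ inside a fixed cube of diameter $2^v$ has diameter at most $2^{u+1}$, and hence volume at most $2^{m(u+1)}$. Taking expectations, we get $\prod_i\beta_i\leq(2^{u+1-v}\sqrt m)^m$.
\end{proof}

\subsection{The colours near a random vertical line}

We fix a proper colouring of $\Gamma_D$ with $k\leq D$ colours. For a colour $i$ and a dyadic cube $Q$, let
\[
S_i(Q):=\{a\in\A:(x,a)\text{ has colour $i$ for some }x\in Q\}.
\]

We also fix an integer $c=c(m,\eta)\geq4$ with the following property. If $Q$ has scale $s+c$, $x'\in Q$ and $u\in[s,s+2]$, then $Q$ has a dyadic subcube of scale $s-c$ all of whose points $x$ satisfy $2^u\leq|x-x'|\leq2^{u+3\eta}$. Any large $c$ will do. Indeed, we can move from $x'$ by $2^{u+\eta}$ parallel to the first axis without leaving $Q$, and take the subcube containing the point that we reach.

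Let $X$ be uniform on the finite set $2^{-c}\Z^m\cap[0,2^{2D+c})^m$, so that no questions of measurability arise. For $-c\leq s\leq2D+c$, let $X_s$ be the dyadic cube of scale $s$ containing $X$. Given $X_t$, the cube $X_s$ with $s<t$ is uniform among its subcubes of scale $s$. We put
\[
W_i:=\{a\in\A:(X,a)\text{ has colour }i\},\qquad
N_i(a):=\{a'\in\A:a'\in S_i(X_{\fl a+\fl{a'}})\}.
\]
The sets $W_i$ partition $\A$. The set $S_i(X_s)$ grows with $s$ and always contains $W_i$.

We begin with a rough estimate. It will matter that its constant depends on nothing but $m$ and $\eta$.

\begin{lemma}\label{lem:few}
There is a constant $C_1=C_1(m,\eta)$ such that, with probability $1-o(1)$, we have $|N_i(a)|\leq C_1\log D$ for every colour $i$ and every $a\in W_i$.
\end{lemma}

\begin{proof}
Fix $i$ and $a$. Call a dyadic cube of scale $t$ \emph{porous} if it has a dyadic subcube $Q'$ of scale $t-2c$ with $a\notin S_i(Q')$. If $a'\in N_i(a)$, then $X_{\fl a+\fl{a'}+c}$ is porous, by~\eqref{eq:rule} and the choice of $c$ with $u=a+a'$. Each scale arises in this way from at most $p$ heights $a'$.

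Thus, if $|N_i(a)|\geq2cpM$, then some residue class modulo $2c$ contains $M$ scales $t\geq c$ for which $X_t$ is porous. For $a$ to belong to $W_i$, the cube $X_{t-2c}$ has to miss a specified subcube of $X_t$ at each of them. It follows that
\[
\Pee\big(a\in W_i,\ |N_i(a)|\geq2cpM\big)\leq2c\,(1-2^{-2cm})^M.
\]
We take $M$ to be a large multiple of $\log D$ and sum over the at most $pD^2$ pairs $(i,a)$.
\end{proof}

Now let $0<\eps\leq\frac14$. We choose first an integer $L_0$ and then an integer $L$ such that
\begin{equation}\label{eq:L}
2\sqrt m\,2^{-L_0}\leq2^\eta-1,\qquad(1+2^{1-L_0})^m\leq1+\eps,\qquad2L_0+2+\log_2\sqrt m\leq\eps L.
\end{equation}
In proving Theorem~\ref{thm:model} we may assume that $L$ divides $D$. For $0\leq j<D/L$ we define the \emph{block} $B_j$ and its inner part $B_j^\circ$ by
\[
B_j:=\A\cap[jL,(j+1)L),\qquad B_j^\circ:=\A\cap[jL+L_0,(j+1)L-L_0-1).
\]
We write $t(a,j):=\fl a+(j+1)L$. The height $a$ interacts with the heights in $B_j^\circ$ at the scales between $t(a,j)-L$ and $t(a,j)$. The following lemma measures this interaction by $\kappa$.

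\begin{lemma}\label{lem:local}
Let $i$ be a colour, let $a\in\A$ and $A\subseteq B_j^\circ$, and put $t=t(a,j)$. Then
\[
\Pee\big(A\cup\{a\}\subseteq S_i(X_{t-L})\mid X_t\big)\leq(1+\eps)\,2^{-\kappa(A)}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the union of the dyadic subcubes $Q'$ of $X_t$ that have scale $t-L$ and satisfy $A\cup\{a\}\subseteq S_i(Q')$. Note that $t-L+L_0\leq a+a'\leq t-L_0$ for all $a'\in A$.

We claim that $Y$ is $(A+a)$-free. Suppose that $y,y'\in Y$ and $a'\in A$ satisfy $\log_2|y-y'|\in a+a'+[\eta,2\eta]$. There are points $x,x'$, within distance $\sqrt m\,2^{t-L}$ of $y,y'$ respectively, such that $(x,a)$ and $(x',a')$ both have colour $i$. By~\eqref{eq:L}, the distances $|x-x'|$ and $|y-y'|$ differ by at most $(2^\eta-1)2^{a+a'}$. So~\eqref{eq:rule} holds, which is a contradiction.

We now repeat $Y$ periodically, with period $2^t(1+2^{1-L_0})$ in each coordinate. Different copies are at distance at least $2^{t+1-L_0}>2^{a+a'+2\eta}$, so the result is still $(A+a)$-free. Its density is therefore at most $2^{-\kappa(A)}$, and the lemma follows from~\eqref{eq:L}.
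\end{proof}

\subsection{Charging every block twice}

We next set up the analogue of the tests of Section~\ref{sec:tree}. Fix a colour $i$, and write $A_{a,j}:=S_i(X_{t(a,j)})\cap B_j^\circ$. We put $\mu_{a,j}:=1$ if $A_{a,j}=\emptyset$, and otherwise
\[
\mu_{a,j}:=\eps+(1-2\eps)\,2^{\kappa(A_{a,j})}\,{\bf1}\big\{A_{a,j}\cup\{a\}\subseteq S_i(X_{t(a,j)-L})\big\}.
\]
This variable is determined by $X_{t(a,j)-L}$, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:super}
\Ee(\mu_{a,j}\mid X_{t(a,j)})\leq1.
\end{equation}

Let $a\in B_l$. A height $\bar a\in B_{l'}$ with $l'<l$ is a \emph{candidate} for $a$ if $\bar a\in S_i(X_{t(a,l')})$. If there are at least $r$ candidates, and the $r$-th largest is $\bar a\in B_{l'}$, then we set
\[
\Phi_i(a,r):=\prod_{l'<j<l}\mu_{a,j}\ \prod_{l'<j<l}\mu_{\bar a,j}.
\]
Otherwise we set $\Phi_i(a,r):=0$.

\begin{lemma}\label{lem:mean}
We have $\Ee\,\Phi_i(a,r)\leq1$ for all $i$, $a$ and $r$.
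\end{lemma}

\begin{proof}
We reveal the cubes $X_{t(a,l')}$ for $l'=l-1,l-2,\dots,0$ in turn. By~\eqref{eq:super}, the products $\prod_{l'<j<l}\mu_{a,j}$ form a non-negative supermartingale that starts at $1$. Whether the $r$-th candidate lies in $B_{l'}$, and if so which height it is, is determined by $X_{t(a,l')}$. By optional stopping, the first product has expectation at most $1$ on the event that this candidate exists.

The largest scale involved in the second product is
\[
t(\bar a,l-1)=\fl{\bar a}+lL\leq(l'+1)L+\fl a=t(a,l').
\]
So, by~\eqref{eq:super} again, the conditional expectation of the second product given $X_{t(a,l')}$ is at most $1$.
\end{proof}

We now introduce
\[
Z_i:=1+\sum_{a\in\A}\ \sum_{r\leq C_1\log D}\Phi_i(a,r),\qquad\kappa_i:=\sum_j\kappa(W_i\cap B_j^\circ).
\]
The factor $\mu_{a,j}$ is large only if no height of $A_{a,j}$ disappears from $S_i(X_s)$ as $s$ decreases from $t(a,j)$ to $t(a,j)-L$. A height can disappear only once. Hence, if we have many choices for $a$, one of them will suffer few disappearances. This gives the following bound.

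\begin{lemma}\label{lem:twice}
On the event of Lemma~\ref{lem:few}, every colour $i$ satisfies
\[
\log_2Z_i\geq2\kappa_i-8\eps C_1\log D-O(\sqrt{\log D}),
\]
where the implied constant depends only on $m$, $\eta$ and $\eps$.
\end{lemma}

\begin{proof}
Put $R:=\lceil\sqrt{\log D}\rceil$ and $K:=\kappa(B_0)$, so that $\kappa(A)\leq K$ for every subset $A$ of a block. If $W_i$ meets at most $4R+2$ blocks, then $\kappa_i=O(R)$ and there is nothing to prove.

Otherwise, let $l_0>l_1>\dots>l_M$ be the indices of the blocks that $W_i$ meets, so that $M\geq4R+2$. Fix $a_0\in W_i\cap B_{l_0}$ and write $N:=N_i(a_0)$. We choose one element of $W_i$ in each of the blocks with indices $l_2,l_4,\dots,l_{2R}$ and call these the \emph{upper references}. In the same way we choose \emph{lower references} in the blocks with indices $l_M,l_{M-2},\dots,l_{M-2R+2}$. The integer parts of any two of these $2R+1$ heights (including $a_0$) differ by at least $L$.

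If $a$ is a reference and $a'\in B_j$, then $t(a,j)\leq\fl{a_0}+\fl{a'}$. Hence
\begin{equation}\label{eq:inN}
S_i(X_{t(a,j)})\cap B_j\subseteq N.
\end{equation}
In particular, $a$ has at most $|N|\leq C_1\log D$ candidates, and $A_{a,j}\neq\emptyset$ for at most $|N|$ values of $j$.

For a reference $a$, call the pair $(a,j)$ \emph{exceptional} if some $a'\in A_{a,j}$ does not belong to $S_i(X_{t(a,j)-L})$. Such an $a'$ lies in $N$ by~\eqref{eq:inN}. For fixed $j$, the intervals $(t(a,j)-L,t(a,j)]$ of the different references are disjoint. As $S_i(X_s)$ is monotone in $s$, each $a'\in N$ makes at most one pair exceptional. We can therefore choose an upper reference $a$ and a lower reference $\bar a$, each of which belongs to at most $|N|/R$ exceptional pairs.

Since $\bar a\in W_i$, it is a candidate for $a$. It is the $r$-th largest for some $r\leq C_1\log D$, and so $Z_i\geq\Phi_i(a,r)$. We have $a\in W_i$ and $W_i\cap B_j^\circ\subseteq A_{a,j}$, whence
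\[
\log_2\mu_{a,j}-\kappa(W_i\cap B_j^\circ)\geq
\begin{cases}
0&\text{if }A_{a,j}=\emptyset,\\
-K-\log_2(1/\eps)&\text{if $(a,j)$ is exceptional,}\\
\log_2(1-2\eps)\geq-4\eps&\text{otherwise.}
\end{cases}
\]
The same holds for $\bar a$. All but at most $4R$ of the blocks that meet $W_i$ lie strictly between the blocks of $\bar a$ and $a$. Adding up, we obtain
\[
\log_2\Phi_i(a,r)\geq2\kappa_i-8RK-8\eps|N|-\frac{2|N|}{R}\big(K+\log_2(1/\eps)\big),
\]
and the lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:model}}
Consider a proper colouring with $k$ colours. We may assume that $k\leq D$. Lemma~\ref{lem:mean} gives $\Ee Z_i=O(D\log D)$, uniformly in $i$. By Markov's inequality and Lemma~\ref{lem:few}, there is an outcome for which the event of Lemma~\ref{lem:few} holds and $\frac1k\sum_iZ_i=O(D\log D)$. For this outcome, Lemma~\ref{lem:twice} and the concavity of the logarithm yield
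\[
2\sum_i\kappa_i\leq k\big(\log_2D+8\eps C_1\log D+o(\log D)\big).
\]
On the other hand, the sets $W_i\cap B_j^\circ$ cover $B_j^\circ$ for every $j$. By Lemma~\ref{lem:share} and~\eqref{eq:L},
\[
\sum_i\kappa_i\geq\frac DL\cdot m\left(L-2L_0-2-\log_2\sqrt m\right)\geq(1-\eps)mD.
\]
Since $C_1$ does not depend on $\eps$, we finish by letting first $D\to\infty$ and then $\eps\to0$.
\end{proofof}

\section{Transferring to hyperbolic spaces: proofs of Theorems~\ref{thm:main}--\ref{thm:tree}}\label{sec:transfer}

\subsection{Boundary coordinates}

In a cocompact hyperbolic space $\X$, the part of $\R^m$ is played by the Gromov boundary $\partial\X$. Fix a base point $o$ and, for every $\xi\in\partial\X$, a geodesic ray $t\mapsto\xi(t)$ from $o$ to $\xi$. There are constants $\theta>0$ and $C_0\geq1$, a compact metric $\rho$ of diameter $1$ on $\partial\X$ and a probability measure $\nu$ on $\partial\X$ with the following properties. We write $\sigma:=-\theta^{-1}\log\rho$ and $\alpha:=h/\theta$.
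\begin{itemize}
\item[{\bf(F1)}] Every point at distance $t$ from $o$ is within distance $C_0$ of $\xi(t)$ for some $\xi$.
\item[{\bf(F2)}] The distance between $\xi(t)$ and $\xi'(t')$ is within $C_0$ of $t+t'-2\min\{t,t',\sigma(\xi,\xi')\}$.
\item[{\bf(F3)}] Every ball of radius $r\leq1$ in $\partial\X$ has measure between $C_0^{-1}r^\alpha$ and $C_0r^\alpha$.
\end{itemize}
Here $\rho$ is a visual metric and $\nu$ is the Patterson--Sullivan measure. The first two properties are standard (see~\cite[Chapter III.H]{BH}), and the third is due to Coornaert~\cite{Coornaert}.

By (F3), an $r$-separated subset of a ball of radius $R$ has $O((1+R/r)^\alpha)$ points. If $r\leq R\leq1$, then there is such a subset with $\Omega((R/r)^\alpha)$ points. Implied constants in this section depend only on $\X$, unless we indicate otherwise.

\subsection{A greedy colouring}

Our colouring combines the checkerboard of~\cite{Kloeckner,PP} with the greedy procedure that~\cite{BEHJ} use for trees. To get the right constant, we have to keep the boundaries of the cells of different levels from piling up. For this we use balls of random radii and the Lov\'asz local lemma, in the manner of Gupta, Krauthgamer and Lee~\cite{GKL}.

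\begin{lemma}\label{lem:upper}
For every $\eps>0$ there is a $C=C(\X,\eps)$ such that, for all $w\geq0$, $H\geq C$ and $d\geq2H$,
\[
\chi(\X,[d,d+w])\leq(1+\eps)\frac{d+w}{H}+Ce^{h(H+w/2)}.
\]
\end{lemma}

\begin{proof}
Let $T$ be a large integer depending on $\eps$, and suppose that $H$ is large in terms of $T$. Put
\[
\lambda:=e^{\theta H},\qquad r_l:=\tfrac14\exp\big(-\theta((l+1)H-d/2+3C_0)\big)\quad(l\geq0).
\]
We first construct partitions $\mathcal P_l$ of $\partial\X$. Take a maximal $r_l$-separated set of centres $z$, in some order, and give them independent radii $R_z$, uniform on $[r_l,2r_l]$. Each boundary point is assigned to the first centre $z$ that is within distance $R_z$ of it. The parts have diameter at most $4r_l$, and a ball of radius $R$ meets $O((1+R/r_l)^\alpha)$ of them.

We split the indices $l$ into groups $\{gT,\dots,gT+T-1\}$. For a given group put $r^*:=\lambda^{-2T}r_{gT}$, so that $\lambda^{-2T}r_l\leq r^*\leq\lambda^{-T}r_l$ for all $l$ in the group. Let $K:=\lceil2\alpha\rceil+1$. We claim that the radii can be chosen so that, in every group,
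\begin{equation}\label{eq:cut}
\text{every ball of radius $r^*$ lies in a single part of $\mathcal P_l$, for all but at most $K$ indices $l$.}
\end{equation}
It suffices to check this for the balls of radius $2r^*$ around the points $\zeta$ of a maximal $r^*$-separated set. Such a ball lies in a single part of $\mathcal P_l$ unless $|R_z-\rho(\zeta,z)|\leq2r^*$ for some centre $z$ within distance $3r_l$ of $\zeta$. The latter has probability $O(\lambda^{-T})$. The event that it occurs for more than $K$ indices has probability $O(2^T\lambda^{-TK})$, and it is mutually independent of all but $O(\lambda^{2T\alpha})$ of the other such events. For large $\lambda$ the local lemma applies, and the claim follows.

For $P\in\X$, let $t(P):=\dist(o,P)$ and let $\xi_P$ be a boundary point given by (F1). Then (F2) holds for the points $P$, with $3C_0$ in place of $C_0$. A \emph{cell of level $l$} consists of the points $P$ with $lH\leq t(P)<(l+1)H$ for which $\xi_P$ lies in a given part of $\mathcal P_l$. Two points in the same cell satisfy $\sigma\geq(l+1)H-d/2+3C_0$. So their distance is at most $\max\{H+3C_0,d-3C_0\}<d$.

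We say that two cells \emph{conflict} if they contain points at distance at most $d+w$. We colour the cells greedily in order of increasing level, giving different colours to conflicting cells. It remains to count the cells of levels $l-j$, with $j\geq0$, that conflict with a given cell of level $l$.

There are at most $(d+w)/H+2$ relevant values of $j$. If $P$ and $P'$ witness such a conflict, then $\sigma(\xi_P,\xi_{P'})\geq(l-j/2)H-(d+w+3C_0)/2$. Fix a point $\xi_0$ in the part of the given cell. Then
\[
\rho(\xi_0,\xi_{P'})\leq\Lambda\lambda^{-j/2}\,r_{l-j},\qquad\text{where }\Lambda=\Theta(\lambda e^{\theta w/2}),\text{ so that }\Lambda^\alpha=\Theta(e^{h(H+w/2)}).
\]
Thus level $l-j$ contains $O(1+\Lambda^\alpha\lambda^{-j\alpha/2})$ conflicting cells.

Let $j_0$ be the least integer with $\Lambda\lambda^{-j_0/2}\leq\lambda^{-2T}$. The levels with $j<j_0$ contribute $O(j_0+\Lambda^\alpha)=O_T(\Lambda^\alpha)$ cells in total. By~\eqref{eq:cut}, each of the remaining levels contributes at most one cell, except for at most $K$ levels per group, which contribute $O(1)$ cells each. The number of colours used is therefore at most $(1+O(1/T))(d+w)/H+O_T(\Lambda^\alpha)$.
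\end{proof}

Suppose that $w\geq0$ and $hw/(2\log d)\to\gamma<1$. We apply Lemma~\ref{lem:upper} with $hH=\log d-hw/2-2\log\log d$, for which $e^{h(H+w/2)}=d/\log^2d$. This gives
\begin{equation}\label{eq:upper}
\chi(\X,[d,d+w])\leq(1+o(1))\,\frac h{1-\gamma}\cdot\frac d{\log d}.
\end{equation}

\subsection{The lower bounds}

We are now ready to embed the models of Sections~\ref{sec:tree} and~\ref{sec:model} into the spaces that we want to colour.

\begin{proofof}{Theorem~\ref{thm:main}}
The upper bound is~\eqref{eq:upper} with $h=n-1$ and $\gamma=0$. For the lower bound, put $m=n-1$ and realise $\Hy^n$ as $\R^m\times(0,\infty)$, so that
\[
2\cosh\dist\big((y,z),(y',z')\big)=\frac{|y-y'|^2+z^2+z'^2}{zz'}.
\]
Choose $p\geq4$ so that $\eta=1/p$ satisfies $2^{6\eta}\leq e^{w/4}$, and let $D:=\fl{(d-\sqrt d)/\log4}$. We map $\Gamma_D$ into $\Hy^n$ by
\[
(x,a)\mapsto\big(e^{d/2+w/8}x,\ 4^a\big).
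\]
For the images of two adjacent vertices, \eqref{eq:rule} gives $e^{d+w/4}\leq|y-y'|^2/(zz')\leq e^{d+w/2}$. Moreover, $(z^2+z'^2)/(zz')\leq2\cdot4^D=o(e^d)$. Hence their distance lies in $[d,d+w]$ when $d$ is large. Theorem~\ref{thm:model} now shows that
\[
\chi(\Hy^n,[d,d+w])\geq(2m-o(1))\frac D{\log_2D}=(m-o(1))\frac d{\log d},
\]
as required.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:general}}
The upper bound in (i) is~\eqref{eq:upper}. For the lower bound, fix a large $L$ and put $r:=e^{-\theta L}\leq\frac14$. There is an integer $b=\Theta(e^{hL})$ such that, for all $s\geq0$, every ball of radius $r^s/4$ in $\partial\X$ contains an $r^{s+1}$-separated set of $b$ points.

We assign a boundary point $\xi_v$ to every vertex $v$ of the $b$-ary tree. The point of the root is arbitrary. The children of a vertex $v$ of depth $s$ receive an $r^{s+1}$-separated set in the ball of radius $r^s/4$ around $\xi_v$. All descendants of $v$ then have their points within distance $r^s/3$ of $\xi_v$. So if $u$ and $u'$ lie below different children of $v$, we have $r^{s+1}/3\leq\rho(\xi_u,\xi_{u'})\leq r^s$.

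We map a vertex $u$ of depth $t$ to $\xi_u(tL)$. By (F2), and provided that $L$ is large, the distance between the images of two vertices is within $3L$ of $L$ times their distance in the tree. Let
\[
D:=\left\lceil\frac{d+3L}{2L}\right\rceil,\qquad\omega:=\left\lfloor\frac{w-8L}{2L}\right\rfloor,
\]
and note that $\omega\geq0$ for large $d$. The tree distances $2D,\dots,2D+2\omega$ are mapped into $[d,d+w]$, so Lemma~\ref{lem:tree} gives
\[
\chi(\X,[d,d+w])\geq(1-o(1))\left(\frac L{\log b}-\frac\gamma h\right)^{-1}\frac d{\log d}.
\]
Since $L/\log b\to1/h$ as $L\to\infty$, part (i) follows.

For (ii), Lemma~\ref{lem:upper} with $\eps=1$ and constant $H$ gives the upper bound $O(d+w+e^{hw/2})=O(e^{hw/2})$. For the lower bound, take $\Omega(e^{hw/2})$ boundary points $\xi$ such that any two satisfy $\sigma\leq w/2-C_0$. By (F2), the points $\xi((d+w-C_0)/2)$ have all their mutual distances in $[d,d+w]$, and so they need distinct colours.
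\end{proofof}

\begin{proofof}{Theorem~\ref{thm:tree}}
The upper bound is~\eqref{eq:upper} with $w=0$ and $h=\log(q-1)$. The tree $T_q$ contains the $(q-1)$-ary tree. Lemma~\ref{lem:tree} with $D=d/2$ and $\omega=0$ therefore gives $\chi(T_q,d)\geq d/(\log_{q-1}d+5)$.
\end{proofof}

\section{Discussion}

We have found the asymptotic number of colours needed for $\Hy^n$ when the distances in a fixed interval $[d,d+w]$ are forbidden, and for regular trees when one even distance is forbidden. In both cases the answer is $h\,d/\log d$, where $h$ is the growth rate.

Our argument for $\Hy^n$ uses the assumption $w>0$ in Lemmas~\ref{lem:few} and~\ref{lem:local}, where a point is replaced by a small cube around it. When $w=0$, a colour class might avoid the forbidden distance by oscillating on a much finer scale, and our method does not rule out that this saves colours. We believe that it does not.

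\begin{conjecture}
For every $n\geq2$ we have $\chi(\Hy^n,d)=(1+o(1))(n-1)d/\log d$ as $d\to\infty$.
\end{conjecture}

Theorem~\ref{thm:general} leaves out the window in which $hw/(2\log d)$ tends to $1$ from below, and it does not give the constant in part (ii). It would also be interesting to know whether the condition $w\to\infty$ can be replaced by $w\geq w_0(\X)$ in every cocompact hyperbolic space. Some condition is needed for general spaces, since an odd distance in a tree can be avoided with two colours.

\end{document}
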